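\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{mot}{Motivation}
\numberwithin{equation}{section}

\begin{document}

\title[Hesselink normal forms in irreducible representations]{Hesselink normal forms of involutions in all self-dual irreducible representations in characteristic two}
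\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic two, and let $f: G \to \Sp(L)$ be any non-trivial self-dual irreducible representation. For every unipotent element $u$, of order $q$ say, we determine the Hesselink invariant of $f(u)$ at block size $q$. It depends only on the support of the highest weight and on the class of $u^{q/2}$. For involutions, inner or outer, this determines the class of $f(u)$ in $\Sp(L)$ from its Jordan normal form. We also classify the irreducible modules with a vector fixed by the centralizer of an involutory automorphism: in characteristic two, the Cartan--Helgason theorem holds for irreducible modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $K$ of characteristic two. Let $L = L(\lambda)$ be a non-trivial self-dual irreducible $G$-module. By Fong's lemma \cite{Fong}, $G$ preserves a non-degenerate alternating form $b$ on $L$, unique up to a scalar. This gives a representation $f: G \to \Sp(L,b)$, about which Korhonen asked the following \cite[Problem 1.2]{Kor}.

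\begin{prob}\label{prob:main}
Given a unipotent element $u \in G$, find the conjugacy class of $f(u)$ in $\Sp(L,b)$.
\end{prob}

In odd characteristic the class would be determined by the Jordan normal form. In characteristic two further invariants are needed. Put $X = u-1$. For $d \geq 1$, set $\varepsilon_u(d) = 1$ if $b(X^{d-1}v,v) \neq 0$ for some $v \in L$ with $X^dv = 0$, and $\varepsilon_u(d) = 0$ otherwise. The Jordan normal form and $\varepsilon_u$ together determine the class of $f(u)$ \cite{Hes,Spa}. Korhonen computed both for the weight $\varpi_1+\varpi_{n-1}$ of $\SL_n$ and the weight $\varpi_2$ of $\Sp_{2n}$, using explicit constructions of these two modules.

\begin{mot}
Problem \ref{prob:main} asks for the fusion of unipotent classes from irreducible subgroups into classical groups. Applications to fixed point ratios and generation mostly concern elements of prime order. For general $\lambda$ even $\dim L$ is unknown, so one cannot expect to compute inside $L$. Nevertheless, for elements of prime order we shall find $\varepsilon_u$ for all $G$ and all $\lambda$.
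\end{mot}

We include outer automorphisms. Let $\tau$ be a graph automorphism of $G$ with $\tau^2 = 1$, possibly $\tau = 1$, and put $\widehat{G} = G \rtimes \langle \tau \rangle$. If $\tau\lambda = \lambda$, then $f$ extends to $\widehat G$. For a set $I$ of nodes of the Dynkin diagram, let $P_I$ be the standard parabolic subgroup obtained by deleting the nodes in $I$. The \emph{support} of $\lambda = \sum a_i\varpi_i$ is $\supp\lambda = \{i : a_i \neq 0\}$.

Let $t \in \widehat G$ with $t^2 = 1$. A parabolic subgroup $P$ is \emph{$t$-split} if $tPt$ is opposite to $P$. There is a unique largest set $I(t)$ such that some conjugate of $P_{I(t)}$ is $t$-split (Lemma \ref{lemma:split}). These sets are listed in Table \ref{table:main}.

\begin{mainthm}\label{thm:A}
Let $\lambda \neq 0$ be dominant with $\lambda = -w_0\lambda = \tau\lambda$. Let $u \in \widehat G$ have order $q = 2^a > 1$, and put $t = u^{q/2}$. Then
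$$\varepsilon_u(q) = 1 \quad \text{if and only if} \quad \supp\lambda \subseteq I(t).$$
In particular, let $t \in \widehat G$ be an involution, let $N = \dim L$, and let $R$ be the number of Jordan blocks of size two of $f(t)$. Then the Hesselink normal form of $f(t)$ is
$$\begin{cases} V(2)^R \perp W(1)^{N/2-R}, & \text{if } \supp\lambda \subseteq I(t), \\ W(2)^{R/2} \perp W(1)^{N/2-R}, & \text{otherwise.} \end{cases}$$
\end{mainthm}

\begin{table}[htbp]
\caption{The sets $I(t)$, in Bourbaki numbering. Here $r$ is the rank of $t-1$ on the natural module, and summands $W(1)$ are omitted. Classes of $B_n$ are labelled by their images in $C_n$. In type $D_n$, odd values of $r$ give the outer involutions.}\label{table:main}
\footnotesize
\begin{tabular}{|l|l|l|}
\hline
$G$ & $t$ & $I(t)$ \\ \hline
$A_{n-1}$ & inner & $\{1,\dots,r\} \cup \{n-r,\dots,n-1\}$ \\
 & outer, from an alternating form & $\{2,4,\dots,n-2\}$ \\
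 & outer, from a non-alternating form & all \\ \hline
$B_n$, $C_n$, and & $V(2)^r$ & $\{1,2,\dots,r\}$ \\
$D_n$ with $r \leq n-2$ & $W(2)^{r/2}$ & $\{2,4,\dots,r\}$ \\ \hline
$D_n$ & $V(2)^r$, $r \geq n-1$ & all \\
 & $W(2)^{r/2}$, $r = n-1$ & $\{2,4,\dots,n-3,n-1,n\}$ \\
 & $W(2)^{r/2}$, $r = n$ (two classes) & $\{2,4,\dots,n-2,j\}$, $j \in \{n-1,n\}$ \\ \hline
$G_2$ & $A_1$; $\tilde A_1$ & $\{2\}$; all \\ \hline
$F_4$ & $A_1$; $\tilde A_1$; $\tilde A_1^{(2)}$; $A_1\tilde A_1$ & $\{1\}$; $\{4\}$; $\{1,4\}$; all \\ \hline
$E_6$ & $A_1$; $2A_1$; $3A_1$ & $\{2\}$; $\{1,2,6\}$; all \\
 & outer, centralizer $F_4$; other outer & $\{1,6\}$; all \\ \hline
$E_7$ & $A_1$; $2A_1$; $(3A_1)''$ & $\{1\}$; $\{1,6\}$; $\{1,6,7\}$ \\
 & $(3A_1)'$; $4A_1$ & $\{1,3,4,6\}$; all \\ \hline
$E_8$ & $A_1$; $2A_1$; $3A_1$; $4A_1$ & $\{8\}$; $\{1,8\}$; $\{1,6,7,8\}$; all \\ \hline
\end{tabular}
\end{table}

For many weights, Theorem \ref{thm:A} gives the whole conjugacy class for elements of any order.

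\begin{cor}\label{cor:free}
In Theorem \ref{thm:A}, suppose that $u \in G$ and that one of the following holds.
\begin{enumerate}
\item[\normalfont(a)] In the expansion $\lambda = \sum_j 2^j\lambda_j$ with all $\lambda_j$ $2$-restricted, some $\lambda_j$ equals $\rho = \sum_i \varpi_i$.
\item[\normalfont(b)] $G = \SL_n$, an integer $n$-tuple representing $\lambda+\rho$ has $n_0$ even and $n_1$ odd entries, and $t-1$ has rank greater than $\min(n_0,n_1)$ on $K^n$.
\end{enumerate}
Then the Hesselink normal form of $f(u)$ is $V(q)^{N/q}$ if $\supp\lambda \subseteq I(t)$, and $W(q)^{N/2q}$ otherwise.
\end{cor}

For fixed $G$, condition (a) holds for a set of self-dual weights of density one.

Our second result concerns all irreducible modules, self-dual or not. Over $\mathbb{C}$, the Cartan--Helgason theorem \cite{Hel} lists the irreducible modules with a vector fixed by a symmetric subgroup. In odd characteristic $p$ the same list is wrong: for $\SL_2$, a maximal torus fixes a non-zero vector of the induced module $H^0(p+1)$, but none of $L(p+1)$. In characteristic two this never happens. Write $\lambda^* = -w_0\tau\lambda$.

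\begin{mainthm}\label{thm:B}
Let $t \in G\tau$ be an involution, let $C = C_G(t)$, and let $\lambda$ be any dominant weight. The following are equivalent:
\begin{enumerate}
\item[\normalfont(i)] $L(\lambda)^C \neq 0$.
\item[\normalfont(ii)] $H^0(\lambda)^C \neq 0$.
\item[\normalfont(iii)] $\lambda = \lambda^*$ and $\supp\lambda \subseteq I(t)$.
\end{enumerate}
When they hold, $L(\lambda)^C = H^0(\lambda)^C$ is one-dimensional.
\end{mainthm}

For instance, every irreducible $\SL_{2m+1}$-module has a non-zero $\Sp_{2m}$-fixed vector, unique up to a scalar.

The method also restricts the Jordan normal form itself.

\begin{mainthm}\label{thm:C}
Let $\lambda = \sum a_i\varpi_i$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item[\normalfont(i)] Let $u = st$ be unipotent, where $s,t \in \widehat G$ and $s^2 = t^2 = 1$. If neither $I(s)$ nor $I(t)$ contains $\supp\lambda$, then every Jordan block size of $f(u)$ has even multiplicity. For $G = \SL_n$, this applies to every unipotent $u \in G$ such that $\rank(u-1) \leq 2j-2$ on $K^n$ for some $j \in \supp\lambda$ with $j \leq n/2$.
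\item[\normalfont(ii)] Put $k = \sum_i \min(i,n-i)a_i$ if $G = \SL_n$, and $k = \sum_i ia_i$ if $G = \Sp_{2n}$. If $k$ is not a power of two, then $f(t)-1$ has even rank for every involution $t \in G$.
\end{enumerate}
\end{mainthm}

In the terminology of Aschbacher and Seitz \cite{AS}, Theorem \ref{thm:A} decides when $f(t)$ has type $a$. Theorem \ref{thm:C} (ii) says that for these two groups, type $b$ can occur only if $k$ is a power of two.

\begin{remark}
For finite groups, the condition $b(tv,v) \neq 0$ governs the quadratic type of projective modules; see Gow and Willems \cite{GW}, Murray \cite{Mur16}, and Gow and Murray \cite{GM}. Murray observed that it produces a vector fixed by the centralizer of $t$ \cite[Section 5]{Mur16}, and he studied it for symmetric groups in \cite{Mur18}.

The set $I(t)$ is the opposition diagram of $t$ in the sense of Parkinson and Van Maldeghem \cite{PVM}. Costantini \cite{Cos} proved that $C_G(t)$ is spherical and computed the Bruhat cell meeting the class of $t$ densely, which amounts to Table \ref{table:main}. Sections \ref{section:split} and \ref{section:table} are therefore not new in substance, and we include proofs for completeness. Our contribution is the link between this geometry and the forms on irreducible modules (Proposition \ref{prop:key}), together with its consequences.
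\end{remark}

\begin{remark}
We do not solve Problem \ref{prob:main} in full. The Jordan normal form of $f(u)$ is not computed in general. Outside Corollary \ref{cor:free}, for $d < q$ we obtain only a sufficient condition for $\varepsilon_u(d) = 1$, when $d$ is a power of two. These lower invariants are not functions of $\supp\lambda$ (Section \ref{section:small}).
\end{remark}

\section{Notation}

We identify algebraic groups with their groups of $K$-points. Fix a maximal torus and a Borel subgroup $T < B$ of $G$, with $U = R_u(B)$, simple roots $\alpha_i$, and Weyl group $\cW$. We take $\tau$ to preserve a pinning for $(T,B)$. Since $Z(G)$ has odd order, every automorphism of order two of the algebraic group $G$ is induced by an involution in some $\widehat G$.

The standard Levi subgroup $M_I$ of $P_I$ has simple roots $\alpha_j$ with $j \notin I$. We write $P_I^-$ for the opposite parabolic subgroup containing $M_I$. For a set $J$ of nodes, $\Phi_J$ and $\cW_J$ are the root system and Weyl group generated by the $\alpha_j$ with $j \in J$, and $w_J$ is the longest element of $\cW_J$. The longest element of $\cW$ is $w_0$. The map $* = -w_0\tau$ permutes the nodes.

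The coset $G\tau$ is the disjoint union of the cells $B\sigma B$ with $\sigma \in \cW\tau$. We put $\ell(w\tau) = \ell(w)$. The closure of $B\sigma B$ is the union of $B\sigma B$ and some cells of smaller length.

For representations of $G$ we follow \cite{Jan}. For $\SL_n$ and $\Sp_{2n}$, the standard weights of the natural module are $\chi_1,\dots,\chi_n$.

As in \cite{Kor}, $V(d)$ is the symplectic space on which $u$ has a single Jordan block of even size $d$. The space $W(d)$ is the sum of two totally isotropic Jordan blocks of size $d$ in duality. If the block size $d$ has multiplicity $m$, it contributes $V(d)^m$ to the Hesselink normal form when $\varepsilon_u(d) = 1$, and $W(d)^{m/2}$ when $\varepsilon_u(d) = 0$ \cite[Theorem 6.7]{Kor}.

\section{Preliminaries}

If $c$ is a symmetric bilinear form over $K$, then $v \mapsto \sqrt{c(v,v)}$ is linear. This gives the following standard facts.

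\begin{lemma}\label{lemma:char}
Let $c$ be a non-degenerate symmetric form on a space $E$.
\begin{enumerate}
\item[\normalfont(i)] If $c(v,v) = 0$ for all $v$ in a spanning set, then $c$ is alternating.
\item[\normalfont(ii)] There is a unique $z \in E$ with $c(v,v) = c(z,v)^2$ for all $v$. It is fixed by every isometry, and it is zero if and only if $c$ is alternating.
\item[\normalfont(iii)] We have $c(z,z) = \dim E$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (iii) needs comment. If $c$ is alternating, then $z = 0$ and $\dim E$ is even. Otherwise $E$ has an orthonormal basis, and $z$ is its sum.
\end{proof}

We call $z$ the \emph{characteristic vector} of $c$. Similarly, if $A$ is a self-adjoint operator on $(L,b)$, there is a unique $z(A) \in L$ with $b(v,Av) = b(z(A),v)^2$ for all $v$. Involutions in $\Sp(L,b)$ are self-adjoint, and $z(gAg^{-1}) = gz(A)$ for $g \in \Sp(L,b)$. The trace formula below is close to the ideas of \cite{GM}.

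\begin{lemma}\label{lemma:trace}
If $A$ and $A'$ are self-adjoint, then $z(A) \in \operatorname{Im} A$ and $\tr(AA') = b(z(A),z(A'))^2$.
\end{lemma}

\begin{proof}
The vector $z(A)$ lies in $(\Ker A)^\perp = \operatorname{Im} A$. If $(v_i)$ and $(v_i')$ are dual bases of $L$, then
$$\tr(AA') = \sum_{i,j} b(A'v_i,v_j)\,b(Av_i',v_j').$$
The terms $(i,j)$ and $(j,i)$ cancel for $i \neq j$. What remains is the square of $\sum_i b(z(A'),v_i)\,b(z(A),v_i') = b(z(A'),z(A))$.
\end{proof}

\begin{lemma}\label{lemma:top}
Let $u \in \Sp(L,b)$ be unipotent, and let $d \geq 2$ be a power of two. If $X^dv = 0$, then $b(X^{d-1}v,v) = b(u^{d/2}v,v)$.
\end{lemma}

\begin{proof}
We have $u^dv = v$ and $X^{d-1} = \sum_{0 \leq i < d} u^i$. Since $b(u^iv,v) = b(u^{d-i}v,v)$, all terms cancel in pairs except those with $i = 0$ and $i = d/2$. The first of these is $b(v,v) = 0$.
\end{proof}

\section{Involutions and opposite parabolic subgroups}\label{section:split}

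Let $t \in G\tau$ with $t^2 = 1$, and let $\cO$ be its $G$-conjugacy class. As $\cO$ is irreducible, there is a unique $\sigma = \sigma_t \in \cW\tau$ such that $\cO \cap B\sigma B$ is dense in $\cO$. Every other cell meeting $\cO$ has smaller length. Each element of $\cO$ is its own inverse, so $\sigma^2 = 1$. The next argument follows Springer \cite{Spr}.

\begin{lemma}\label{lemma:sigma}
Let $J = \{j : \sigma\alpha_j > 0\}$. Then $\sigma\alpha_j = \alpha_j$ for all $j \in J$, and $\sigma = w_Jw_0\tau$. Moreover $J = J^*$.
\end{lemma}

\begin{proof}
Let $j \in J$, let $s$ be the reflection in $\alpha_j$, and suppose that $\sigma\alpha_j \neq \alpha_j$. Then $\sigma\alpha_j$ and $(\sigma s)^{-1}\alpha_j = s\sigma\alpha_j$ are both positive. Hence $\ell(s\sigma s) = \ell(\sigma)+2$ and $BsB \cdot B\sigma B \cdot BsB = Bs\sigma sB$. Conjugating an element of $\cO \cap B\sigma B$ by a representative of $s$, we find that $\cO$ meets this longer cell, a contradiction.

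Thus $\sigma$ fixes $\Phi_J$ pointwise and commutes with $w_J$. For $j \in J$, the root $\sigma w_J\alpha_j$ is negative. For $i \notin J$, the root $\sigma\alpha_i$ is negative and outside $\Phi_J$, so $w_J\sigma\alpha_i$ is negative too. Therefore $w_J\sigma = w_0\tau$. Finally $* = -w_J\sigma$ permutes the $\alpha_j$ with $j \in J$.
\end{proof}

\begin{lemma}\label{lemma:split}
Some conjugate of $P_I$ is $t$-split if and only if $I = I^*$ and $I \cap J = \emptyset$. Thus $I(t)$ exists and is the complement of $J$. For a dominant weight $\lambda$,
\begin{equation}\label{eq:condition}
\sigma\lambda = -\lambda \quad \text{if and only if} \quad \lambda = \lambda^* \text{ and } \supp\lambda \subseteq I(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $x \in B\sigma'B$ with $\sigma' \in \cW\tau$. Then $xP_Ix^{-1}$ is $B$-conjugate to $\sigma'P_I\sigma'^{-1}$. The only parabolic subgroup opposite to $P_I$ and containing $T$ is $P_I^-$, which is the conjugate of $P_{I^*}$ by $w_0\tau$. Hence $xP_Ix^{-1}$ is opposite to $P_I$ if and only if
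\begin{equation}\label{eq:opposite}
I = I^* \quad \text{and} \quad \sigma' \in \cW_{I^c}\,w_0\tau,
\end{equation}
where $I^c$ is the complement of $I$. Being opposite is an open condition on $x$. It therefore holds for some $x \in \cO$ if and only if \eqref{eq:opposite} holds for $\sigma' = w_Jw_0\tau$. This proves the first assertion.

For \eqref{eq:condition}, note that $\sigma\lambda = -w_J\lambda^*$. As $\lambda$ and $\lambda^*$ are dominant, $w_J\lambda^* = \lambda$ holds exactly when $\lambda = \lambda^*$ and $w_J$ fixes $\lambda$.
\end{proof}

Put $I = I(t)$, $P = P_I$ and $M = M_I$. The group $R_u(P)$ acts simply transitively on the parabolic subgroups opposite to $P$. So $\cO$ contains an element $x$ with $xPx = P^-$. We call such an element \emph{standard}.

\begin{prop}\label{prop:structure}
Suppose that $t$ is standard.
\begin{enumerate}
\item[\normalfont(i)] The element $t$ centralizes $[M,M]$. It normalizes $T$ and represents $\sigma$.
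\item[\normalfont(ii)] If $t' \in G\tau$ satisfies $t'^2 = 1$ and $I(t') = I$, then $t' \in \cO$.
\item[\normalfont(iii)] The $B$-orbit of $t$ is dense in $\cO$, and $\dim\cO = \dim R_u(P) + |I/{*}|$, where $|I/{*}|$ is the number of orbits of $*$ on $I$.
\item[\normalfont(iv)] The element $\sigma$ is the unique longest element of its $\cW$-conjugacy class. In particular it commutes with $w_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A standard element interchanges $P$ and $P^-$, so it normalizes $M = P \cap P^-$. By \eqref{eq:opposite}, it lies in a cell indexed by an element of $\cW_Jw_0\tau$. The unique shortest element of this coset is $\sigma$, so every standard element of $\cO$ lies in $B\sigma B$.

Let $\dot\sigma \in N_{\widehat G}(T)$ represent $\sigma$. It also interchanges $P$ and $P^-$, and it normalizes $B_M = B \cap M$ by Lemma \ref{lemma:sigma}. Any standard element can be written as $m\dot\sigma$ with $m \in M$. If $m \in B_MyB_M$ with $y \in \cW_J$, then $m\dot\sigma \in By\sigma B$, so $y = 1$. Thus every standard element lies in $B_M\dot\sigma$ and normalizes $B_M$.

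All $M$-conjugates of $t$ are standard, so $t$ normalizes every Borel subgroup of $M$. For $m \in M$, the element $tmtm^{-1}$ therefore acts trivially on $M/B_M$, and so lies in $Z(M)$. The map $m \mapsto tmtm^{-1}$ is then a homomorphism $M \to Z(M)$, which must be trivial on $[M,M]$. It follows that $t$ normalizes $T = (T \cap [M,M])Z(M)^\circ$. Since $t \in B_M\dot\sigma$, we get $t \in T\dot\sigma$.

(ii) We may assume that $t'$ is standard. Then $t' = mt$ with $m \in M$. By (i), applied to both $t$ and $t'$, the element $m$ centralizes $[M,M]$. Since $t'^2 = 1$, it belongs to
$$S = \{a \in Z(M) : tat = a^{-1}\}.$$
This is a diagonalizable group in characteristic two, so squaring is bijective on it. Writing $m = a^2$ with $a \in S$, we obtain $t' = a^2t = ata^{-1}$.

(iii) By the proof of (ii), the standard elements of $\cO$ form the set $St$, which is a single $S$-orbit. Let $\cO^\circ$ be the open set of those $x \in \cO$ for which $P$ is $x$-split. Conjugation gives a bijective morphism $R_u(P) \times St \to \cO^\circ$. So $\cO^\circ$ is a single orbit of $R_u(P)S \leq B$, and $\dim\cO = \dim R_u(P) + \dim S$. The $\varpi_i$ with $i \in I$ restrict to a basis of the rational character space of $Z(M)^\circ$, and $\sigma\varpi_i = -\varpi_{i^*}$ for these $i$. Hence $\dim S = |I/{*}|$.

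(iv) By (i), the class $\cO$ meets $By\sigma y^{-1}B$ for every $y \in \cW$. This gives the first claim (compare \cite{CLT}). The second follows because conjugation by $w_0$ preserves length.
\end{proof}

\section{The sets $I(t)$}\label{section:table}

\begin{prop}
The sets $I(t)$ are as given in Table \ref{table:main}.
\end{prop}

\begin{proof}
For the classical groups we look for $t$-split stabilizers in the natural module $V$ and apply Lemma \ref{lemma:split}.

\emph{Type $A_{n-1}$.} Let $t$ be inner. Take $j \leq n/2$ and subspaces $Y \subseteq Y'$ of dimensions $j$ and $n-j$. Their stabilizer is $t$-split if and only if $tY \cap Y' = 0$. Such a pair exists if and only if $Y \cap tY = 0$ for some $j$-space $Y$, that is, if and only if $j \leq r$.

An outer involution acts as the inverse adjoint for a non-degenerate symmetric form. It sends the stabilizer of $Y$ to that of $Y^\perp$, and the two are opposite exactly when $Y$ is non-degenerate. Such subspaces exist in every dimension if the form is non-alternating, and precisely in even dimensions otherwise.

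\emph{Types $B_n$, $C_n$ and $D_n$.} The special isogeny $B_n \to C_n$ is bijective and respects the numbering, so we may work in $\Sp(V)$ or $\operatorname{O}(V)$. (For $D_4$, triality reduces us to the case where $\tau$ fixes node $1$.) Let $(\ ,\ )$ be the form on $V$, with hyperbolic basis $e_i,e_i'$. By \cite{AS}, the involutions have the following representatives, which fix all other basis vectors:
\begin{itemize}
\item for $V(2)^r$, interchange $e_i$ and $e_i'$ for $i \leq r$;
\item for $W(2)^{r/2}$, interchange $e_{2i-1}$ with $e_{2i}'$, and $e_{2i}$ with $e_{2i-1}'$, for $i \leq r/2$.
\end{itemize}

The stabilizer of a totally singular $j$-space $Y$ is $t$-split if and only if the symmetric form $(v,(t-1)w)$ is non-degenerate on $Y$. On $V$ this form has rank $r$, and in the second case it is alternating. So we need $j \leq r$, with $j$ even in the second case. Under these conditions $Y = \langle e_1,\dots,e_j \rangle$ works.

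This gives the table, once we recall that in type $D_n$ the value $j = n-1$ corresponds to $\{n-1,n\}$, while $j = n$ corresponds to $\{n-1\}$ or $\{n\}$.

\emph{Exceptional types.} We use the known dimensions of the involution classes \cite{AS}, \cite[Section 3.2]{Cos}. In the order of the table they are
\begin{gather*}
G_2: 6,8; \qquad F_4: 16,16,22,28; \qquad E_6: 22,32,40 \text{ and } 26,42; \\
E_7: 34,52,54,64,70; \qquad E_8: 58,92,112,128.
\end{gather*}
By Lemma \ref{lemma:sigma}, the maps $*$ and $-w_J$ agree on $J$. For inner involutions of $E_6$ this leaves $J = \emptyset$, $\{2\}$, $\{4\}$, $\{3,4,5\}$ and $\{1,3,4,5,6\}$. Proposition \ref{prop:structure} (iii) gives the dimensions $40$, $38$, $38$, $32$ and $22$, which identifies $J$.

In the other cases $*$ is trivial. So $w_J = -1$ on $\Phi_J$, and
$$\dim B - \dim\cO = |\Phi_J^+| + |J|.$$
The possible components of $J$ are $A_1$, $B_2$, $B_3$, $C_3$, $D_4$, $D_6$ and $E_7$. They contribute $2$, $6$, $12$, $12$, $16$, $36$ and $70$ to the right-hand side. The left-hand side takes the values
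$$G_2: 2,0; \quad F_4: 12,12,6,0; \quad E_6: 16,0; \quad E_7: 36,18,16,6,0; \quad E_8: 70,36,16,0.$$
Inspection of the Dynkin diagrams now determines $J$, except for long root elements of $G_2$, root elements of $F_4$, and the class $(3A_1)'$ of $E_7$.

If $\beta$ is a dominant root, then $x_\beta(1)$ is conjugate to a representative of the reflection in $\beta$, which sends $P_{\supp\beta}$ to its opposite. So $\supp\beta \subseteq I(t)$, and this settles the root elements.

For $(3A_1)'$, the set $J$ consists of three pairwise non-adjacent nodes. By Proposition \ref{prop:structure} (iv), it is not $\cW$-conjugate to another set of nodes. If a node $j$ had exactly one neighbour $i \in J$, then $s_is_j$ would carry $J$ to $(J \setminus \{i\}) \cup \{j\}$, so there is no such node. The end nodes $1,2,7$ show that $3,4,6 \notin J$. Node $3$ then shows that $1 \notin J$. Hence $J = \{2,5,7\}$.
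\end{proof}

\section{Hesselink normal forms on $L(\lambda)$}

Let $t \in G\tau$ with $t^2 = 1$, and write $\theta(g) = tgt$. Let $\lambda$ be dominant with $\lambda = \lambda^*$. The twist of $L(\lambda)$ by $\theta$ has highest weight $\tau\lambda = -w_0\lambda$, so it is dual to $L(\lambda)$. Thus $L(\lambda)$ has a non-degenerate bilinear form $c_t$ with
\begin{equation}\label{eq:twisted}
c_t(gv,\theta(g)w) = c_t(v,w) \quad \text{for all } g \in G.
\end{equation}
By Schur's lemma it is unique up to a scalar. Its transpose also satisfies \eqref{eq:twisted}, and so equals $\kappa c_t$ with $\kappa^2 = 1$. Hence $c_t$ is symmetric.

The following is the key step of the paper.

\begin{prop}\label{prop:key}
The form $c_t$ is non-alternating if and only if $\supp\lambda \subseteq I(t)$.
\end{prop}

\begin{proof}
Conjugating $t$ replaces $c_t$ by an isometric form, so we may take $t$ to be standard. Then $t$ normalizes $T$ and represents $\sigma$. Let $v$ be a highest weight vector. For $x \in G$, equation \eqref{eq:twisted} gives
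$$c_t(xv,xv) = c_t(v,\theta(x)^{-1}xv), \qquad \text{where } \theta(x)^{-1}x = t \cdot x^{-1}tx.$$
For $x$ in a dense open subset of $G$ we have $x^{-1}tx \in B\sigma B = BtB$. For such $x$, write $\theta(x)^{-1}x = \theta(y)y'$ with $y,y' \in B$. Then
$$c_t(xv,xv) = c_t(y^{-1}v,y'v) \in K^\times c_t(v,v).$$

If $c_t(v,v) = 0$, it follows by density that $c_t(xv,xv) = 0$ for all $x \in G$. The vectors $xv$ span $L(\lambda)$, so $c_t$ is then alternating by Lemma \ref{lemma:char} (i). Thus $c_t$ is non-alternating if and only if $c_t(v,v) \neq 0$.

Taking $g \in T$ in \eqref{eq:twisted}, we see that $v$ is orthogonal to every weight space except that of weight $-\sigma\lambda$. By non-degeneracy it is not orthogonal to that one. The weight space of $\lambda$ is $Kv$, so $c_t(v,v) \neq 0$ if and only if $\sigma\lambda = -\lambda$. Now apply \eqref{eq:condition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
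Since $\tau\lambda = \lambda$, some operator on $L$ induces $\tau$ on $f(G)$. There is a unique way to scale it so that its square is $1$. It then multiplies $b$ by a scalar of square $1$, so it preserves $b$. This defines the extension $f: \widehat G \to \Sp(L,b)$.

We have $X^q = 0$ on $L$. By Lemma \ref{lemma:top}, $\varepsilon_u(q) = 1$ if and only if the form $(v,w) \mapsto b(v,tw)$ is non-alternating. This form satisfies \eqref{eq:twisted}, because $b(gv,t\theta(g)w) = b(gv,gtw) = b(v,tw)$. So the first claim is Proposition \ref{prop:key}, applied with $\tau$ replaced by $1$ if $t \in G$. The second claim is the case $q = 2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
On a Jordan block of $u$ of size $d \leq q$, the operator $t-1 = X^{q/2}$ has rank at most $d/2$, with equality only if $d = q$. By Theorem \ref{thm:A}, it therefore suffices to show that $L$ is a free $K\langle t \rangle$-module.

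(a) The Frobenius endomorphism preserves each $P_I$. By Proposition \ref{prop:structure} (ii) it preserves each class of involutions in $G$, so each class meets $G(\mathbb{F}_2)$ by Lang's theorem. The restriction of $L(\rho)$ to $G(\mathbb{F}_2)$ is the Steinberg module, which is projective. So every involution acts freely on $L(\rho)$, and hence on its Frobenius twists. By Steinberg's tensor product theorem, one of these twists is a tensor factor of $L$. Thus $L$ is free.

(b) Write $t = 1+e$ on $K^n$, so that $e^2 = 0$. The roots $\alpha$ with $\langle \lambda+\rho,\alpha^\vee \rangle$ even form a subsystem of type $A_{n_0-1} \times A_{n_1-1}$. By \cite{Jan87} (see also \cite{NPV}), the support variety of $H^0(\lambda)$ over the restricted Lie algebra consists of the square-zero matrices of rank at most $\min(n_0,n_1)$. By \cite{FP}, this means that $H^0(\lambda)$ is free over $K[e]/(e^2)$.

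By the linkage principle, the highest weights of the composition factors of $H^0(\lambda)$ all give the same pair $\{n_0,n_1\}$. Induction on the highest weight, over all dominant weights, shows that $L(\lambda)$ is free over $K[e]/(e^2)$ as well. Finally $f(1+ae)-1 = a\,df(e) + O(a^2)$, so this operator has rank at least $N/2$ for generic $a \in K$. Each $1+ae$ with $a \neq 0$ is conjugate to $t$, so $t$ acts freely.
\end{proof}

\begin{example}
For $\SL_n$ and $\lambda = \varpi_1+\varpi_{n-1}$, Theorem \ref{thm:A} gives $\varepsilon_u(q) = 1$ for all unipotent $u \neq 1$ in $G$. For $\Sp_{2n}$ and $\lambda = \varpi_2$, it gives $\varepsilon_u(q) = 1$ unless $t$ is a transvection. Both statements agree with \cite[Tables 1 and 2]{Kor}.
\end{example}

\begin{example}
Suppose that $-w_0$ has $m$ orbits on the nodes. Among the self-dual weights with coefficients less than $2^j$, the proportion for which condition (a) fails is $(1-2^{-m})^j$.

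Condition (b) covers many $2$-restricted weights. Let $n = 2m+1 = 2^a-1$ and let $u \in \SL_n$ be regular, so that $t-1$ has rank $m$. For the $2^m$ self-dual $2$-restricted weights, the parities of the entries of $\lambda+\rho$ run through all palindromic sequences with even middle entry. Exactly $\binom{m}{\lfloor m/2 \rfloor}$ of these have $\min(n_0,n_1) = m$. So Corollary \ref{cor:free} applies to a proportion of these weights tending to $1$.
\end{example}

\section{Fixed vectors of centralizers}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that (iii) holds. By \eqref{eq:twisted}, the group $C$ preserves $c_t$. By Proposition \ref{prop:key} and Lemma \ref{lemma:char} (ii), the characteristic vector of $c_t$ is non-zero and fixed by $C$. This proves (i). Since $L(\lambda) \subseteq H^0(\lambda)$, (i) implies (ii).

For the rest we may take $t$ to be standard. The module $H^0(\lambda)$ is dual to the Weyl module of highest weight $\mu = -w_0\lambda$, which is generated by a highest weight vector $v$. So an element of $H^0(\lambda)^C$ is a $C$-invariant linear function $\varphi$ on this Weyl module. By Proposition \ref{prop:structure} (iii), the set $CB$ is dense in $G$. If $\varphi(v) = 0$, then $\varphi$ vanishes on $CBv$, and so $\varphi = 0$. Hence $\dim H^0(\lambda)^C \leq 1$.

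If $\varphi \neq 0$, then $\varphi(v) \neq 0$ forces $\mu$ to be trivial on $C \cap T$. This group contains $h\theta(h)$ for all $h \in T$, so $\sigma\mu = -\mu$. As $\sigma$ commutes with $w_0$, also $\sigma\lambda = -\lambda$. By \eqref{eq:condition}, this is (iii).
\end{proof}

\begin{example}
The outer involutions with reductive centralizer give the following list of all $\lambda$ with $L(\lambda)^C \neq 0$.
\begin{itemize}
\item For $\Sp_{2m} < \SL_{2m+1}$: every $\lambda$.
\item For $\Sp_{2m} < \SL_{2m}$: the weights $\sum_i a_i\varpi_{2i}$.
\item For $B_{n-1} < D_n$: the weights $a\varpi_1$.
\item For $F_4 < E_6$: the weights $a\varpi_1 + a'\varpi_6$.
\end{itemize}
For every involution $t$, Frobenius reciprocity shows that the socle of $K[G/C]$ is the direct sum of the $L(\lambda)$ with $\sigma_t\lambda = -\lambda$, each occurring once.
\end{example}

\section{Parity of Jordan block multiplicities}

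\begin{proof}[Proof of Theorem \ref{thm:C} (i)]
By Theorem \ref{thm:A}, the forms $c(v,w) = b(v,sw)$ and $c(v,uw) = b(v,tw)$ are alternating. (This is also true when $s$ or $t$ is trivial.) We use the classical argument for a pair of alternating forms. The operator $u$ is self-adjoint for $c$, so
$$c(v,u^{2i}v) = c(u^iv,u^iv) = 0, \qquad c(v,u^{2i+1}v) = c(u^iv,u \cdot u^iv) = 0.$$
Thus every form $c(v,X^dw)$ is alternating, and $\rank X^d$ is even for all $d \geq 0$. The multiplicity of the block size $d$ is $\rank X^{d-1} - 2\rank X^d + \rank X^{d+1}$, which is even.

Now let $u \in \SL_n$. Identify a Jordan block of size $d$ in $K^n$ with $K[u]/(u-1)^d$, and let $s_0$ be the algebra automorphism $u \mapsto u^{-1}$. On this block $u = (us_0)s_0 = s_0(s_0u)$, and all the factors square to $1$. Each factor therefore differs from $1$ by an operator of rank at most $\lfloor d/2 \rfloor$. If $d$ is even, then $s_0$ fixes the independent vectors $(u-1)^{d-1}$ and $(u+u^{-1})^i$ for $0 \leq i < d/2$. In that case $\rank(s_0-1) \leq d/2-1$.

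Use the two factorizations alternately on the blocks of even size. This gives $u = st$ with $s^2 = t^2 = 1$, where $s-1$ and $t-1$ have rank at most $(\rank(u-1)+1)/2 < j$. By Table \ref{table:main}, $j$ lies in neither $I(s)$ nor $I(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (ii)]
By Theorem \ref{thm:A}, we may assume that $\supp\lambda \subseteq I(t)$. After conjugation, $t = \prod_i x_{-\beta_i}(1)$, where the roots $\beta_i$ are
\begin{itemize}
\item $\chi_i - \chi_{n+1-i}$ for $i \leq r$, if $G = \SL_n$;
\item $2\chi_i$ for $i \leq r$, or $\chi_{2i-1}+\chi_{2i}$ for $i \leq r/2$, if $G = \Sp_{2n}$.
\end{itemize}
The corresponding subgroups $\SL_2$ commute with each other. By Table \ref{table:main}, $\lambda$ lies in the span of the $\beta_i$, and $k = \sum_i \langle \lambda,\beta_i^\vee \rangle$.

For $a \in K$, put $t_a = \prod_i x_{-\beta_i}(a)$. On the natural module $t_a = 1+a(t-1)$, so $C_G(t_a) = C_G(t)$ for $a \neq 0$. The vector $z(t_a) \in L$ is fixed by this group. By Theorem \ref{thm:B}, it is a multiple of $z = z(t) \neq 0$.

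To find the multiple, use the identity
$$x_{-\beta}(a) = x_\beta(a^{-1})\,n_\beta\,\beta^\vee(a)\,x_\beta(a^{-1})$$
in $\SL_2$, where $n_\beta$ represents the reflection in $\beta$. For a highest weight vector $v$, which is fixed by $U$, it gives $b(v,t_av) = a^k\,b(v,\prod_i n_{\beta_i}v)$. The last factor is non-zero, since $\prod_i n_{\beta_i}v$ has weight $-\lambda$. Hence
$$b(w,t_aw) = a^k\,b(w,tw) \quad \text{for all } w \in L \text{ and } a \in K.$$

Put $X_a = f(t_a)-1$. The operator $X_1X_a = f(t_{1+a})+f(t_a)+f(t)+1$ is self-adjoint, and
$$b(w,X_1X_aw) = \big((1+a)^k+a^k+1\big)\,b(w,tw).$$
Since $k$ is not a power of two, we can choose $a$ so that the scalar is non-zero. Then $z$ is a multiple of $z(X_1X_a)$. By Lemma \ref{lemma:trace}, $z = X_1X_ay$ for some $y \in L$.

Consider the non-degenerate symmetric form $c(w,w') = b(w,X_1w')$ on $L/\Ker X_1$. We have $c(X_ay,w)^2 = b(z,w)^2 = c(w,w)$, so the image of $X_ay$ is its characteristic vector. Lemma \ref{lemma:char} (iii) gives, in $K$,
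$$\rank X_1 = c(X_ay,X_ay) = b(z,X_ay) = b(X_az,y).$$
This is zero, because $t_a$ centralizes $t$ and so fixes $z$.
\end{proof}

Some hypothesis on $k$ is needed. For $\SL_6$ and $\lambda = \varpi_1+\varpi_5$ we have $k = 2$, and an involution with $r = 3$ acts as $V(2)^{17}$ \cite[Table 1]{Kor}.

\section{Smaller Jordan blocks}\label{section:small}

Characteristic vectors also give information below the top block size. We keep the notation of Theorem \ref{thm:A}.

\begin{prop}
Let $d$ be a power of two with $2 \leq d \leq q$, and put $y = u^{d/2}$. If some involution $s \in \widehat G$ commutes with $y^2$ and satisfies $\tr f(ysy^{-1}s) \neq 0$, then $\varepsilon_u(d) = 1$. For $d = q$ the converse holds.
\end{prop}

\begin{proof}
The vector $z = z(s)$ is fixed by $y^2 = u^d$, so $X^dz = 0$. By Lemmas \ref{lemma:top} and \ref{lemma:trace},
$$b(X^{d-1}z,z)^2 = b(yz,z)^2 = \tr f(ysy^{-1}s).$$
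This proves the first claim. If $\varepsilon_u(q) = 1$, then $z(t) \neq 0$, so its $G$-conjugates span $L$. Hence some conjugate $s$ of $t$ satisfies $b(tz(s),z(s)) = b(z(t),z(s))^2 \neq 0$. The displayed formula, with $y = t$, gives the converse.
\end{proof}

\begin{example}
Let $u \in \SL_4$ be regular, so that $q = 4$. The module $L(\varpi_1+\varpi_3)$ has $V(2)$ as an orthogonal summand \cite[Table 1]{Kor}. So does $L(\varpi_2) = \wedge^2(K^4)$, whose Jordan block sizes are $2$ and $4$. Since $V(2) \otimes V(2) \cong V(2)^2$ \cite[Example 7.5]{Kor}, Steinberg's tensor product theorem gives $\varepsilon_u(2) = 1$ for $\lambda = \varpi_1+2\varpi_2+\varpi_3$.

For $\lambda = \rho$, which has the same support, Corollary \ref{cor:free} gives $\varepsilon_u(2) = 0$. So no criterion depending only on $u$ and $\supp\lambda$ can describe $\varepsilon_u(d)$ for all $d < q$.
\end{example}

\end{document}
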